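\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\edim}{edim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Connected sums of generalized Golod rings]{A Short Proof of the Connected Sum Theorem for Generalized Golod Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Shekhar proved that, for $l\geq 2$, a connected sum of two Artinian Gorenstein local rings is generalized Golod of level $l$ exactly when both summands are. We give a short proof of this theorem in full generality. The main step is to write down an acyclic DG ideal that contains the socle of such a ring $R$. Dividing by this ideal shows that, in degrees above two, the homotopy Lie algebra of $R$ is a retract of that of $R/\soc(R)$.
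\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a local ring. The Betti numbers of a finitely generated $R$-module $M$ are recorded by its Poincar\'e series
\[
P^R_M(t)=\sum_{i\geq 0}\dim_k\Tor^R_i(M,k)\,t^i .
\]
Anick \cite{An} showed that $P^R_k(t)$ can be irrational, and B{\o}gvad \cite{Bo} found Artinian Gorenstein examples. Roos \cite{Ro} calls $R$ \emph{good} if all the series $P^R_M(t)$ are rational with a common denominator. By a theorem of Avramov \cite{Av94}, this holds when $R$ is \emph{generalized Golod} of some level $l$, that is, when the part $\pi^{>l}(R)$ of its homotopy Lie algebra is free.

Ananthnarayan, Avramov and Moore \cite{AAM} developed the connected sum as a way of building Gorenstein rings from smaller ones. Its effect on the generalized Golod property was determined by Gupta and Shekhar \cite[Theorem 4.4]{GS}. The purpose of this note is to give a simpler proof of their theorem.

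\begin{theoremx}{\rm(Theorem \ref{sum})}\label{A}
Fix $l\geq 2$. A connected sum $R\# S$ of Artinian Gorenstein local rings over their common residue field is generalized Golod of level $l$ if and only if $R$ and $S$ both have this property.
\end{theoremx}

As in \cite{GS}, we reduce to two comparisons: one between a fiber product and its factors, and one between $R$ and $\bar R=R/\soc(R)$. In \cite{GS} these rest on inductive constructions of the acyclic closures of the fiber product and of $\bar R$. For $\bar R$, a series of injectivity statements on homology is then proved using chain $\Gamma$-derivations and induction on initial monomials. None of these steps is needed here. Instead we prove the following splitting, which involves no Golod hypothesis.

\begin{theoremx}{\rm(Proposition \ref{split})}\label{B}
If $R$ is Artinian Gorenstein and $\edim(R)\geq 2$, then the homomorphism of graded Lie algebras $\pi^{>2}(\bar R)\to\pi^{>2}(R)$ has a section.
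\end{theoremx}

Subalgebras of free Lie algebras are free, so the generalized Golod property passes from $\bar R$ to $R$. The converse follows by comparing Golod's upper bound with the Levin--Avramov formula for $P^{\bar R}_k(t)$. Fiber products are handled by applying the standard Mayer--Vietoris argument for free products to Moore's description of their Ext algebras.

The elements $y_i$, $z$ and $z'$ used to prove Theorem \ref{B} come from the work of Levin and Avramov \cite{LA}, and they also appear in \cite[\S 3]{GS}. Gupta \cite{Gu} used the algebra $B$ below, and also a quotient of the Koszul algebra, to construct Golod homomorphisms from hypersurfaces onto $R$. The new point here is that these elements give rise to an acyclic \emph{ideal} of $B$. The quotient by that ideal is then a DG algebra over $\bar R$ with the same homotopy Lie algebra as $B$. Dividing by an acyclic ideal is itself a familiar device in rational homotopy theory.

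\medskip
\noindent{\bf Outline of the Paper}:
Section \ref{sec:pre} states the results that we quote, all of which predate \cite{GS}. Theorem \ref{B} is proved in Section \ref{sec:ideal} and Theorem \ref{A} in Section \ref{sec:main}. Section \ref{sec:rem} records a consequence and shows that the bound on $l$ is sharp.

Local rings are commutative and Noetherian. They need not contain a field, and the characteristic is arbitrary. Coefficientwise inequality of power series is written $\preccurlyeq$.

\section{Preliminaries}\label{sec:pre}

Our general references are \cite{Av98} and \cite{GL}.

\subsection{DG$\Gamma$ algebras and acyclic closures}
A DG$\Gamma$ algebra is a non-negatively graded, strictly skew-commutative DG algebra $A$ with divided powers. We always assume that $A_0$ is a local ring with residue field $k$, that each $A_i$ is finitely generated over $A_0$, and that $\Ho_0(A)\neq0$.

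The acyclic closure $A\langle W\rangle$ of $A$ is obtained by adjoining, degree by degree, a minimal set of exterior and divided power variables so that the homology becomes $k$. The complex $k\otimes_AA\langle W\rangle=k\langle W\rangle$ has zero differential \cite[Theorem 6.3.4]{Av98}. It therefore equals $\Tor^A(k,k)$, and we denote its Hilbert series by $P^A_k(t)$. The acyclic closure of a local ring $R$ is a minimal free resolution of $k$. Adjoining only its variables of degree at most $l$ gives the \emph{$l$-th partial acyclic closure} of $R$.

\subsection{Homotopy Lie algebras}\label{lie}
The graded dual of $\Tor^A(k,k)$ is the enveloping algebra of a positively graded Lie algebra $\pi(A)$, whose underlying space is dual to the $\Gamma$-indecomposables of $\Tor^A(k,k)$. The functor $\pi$ is contravariant and takes quasi-isomorphisms of DG$\Gamma$ algebras to isomorphisms; see \cite[\S 1]{Av84}. For a local ring, $U\pi(R)=\Ext_R(k,k)$.

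\begin{lemma}\label{high}
Let $R\subseteq A=R\langle X\rangle\subseteq R\langle X,W\rangle$ be extensions by $\Gamma$-variables, with $R\langle X,W\rangle$ a minimal free resolution of $k$ over $R$. If the variables in $X$ have degree at most $l$, then $\pi^{>l}(A)\to\pi^{>l}(R)$ is an isomorphism.
\end{lemma}

\begin{proof}
By minimality, $\Tor^R(k,k)\to\Tor^A(k,k)$ is the projection $k\langle X,W\rangle\to k\langle W\rangle$. It is bijective on $\Gamma$-indecomposables of degree greater than $l$.
\end{proof}

In particular, the $l$-th partial acyclic closure of $R$ has homotopy Lie algebra $\pi^{>l}(R)$.

We use three standard facts about a positively graded Lie algebra $\g$ and a graded subalgebra $\h$; see \cite[Appendix]{Le} and \cite[\S 10.1]{Av98}.
\begin{enumerate}
\item[(L1)] The Lie algebra $\g$ is free if and only if $\Tor_2^{U\g}(k,k)=0$.
\item[(L2)] If $\g$ is free, then so is $\h$.
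\item[(L3)] $U\g$ is a free $U\h$-module on either side (Poincar\'e--Birkhoff--Witt). If $\h$ is an ideal, then $k\otimes_{U\h}U\g=U(\g/\h)$, and hence $\Tor^{U\g}(U(\g/\h),k)\cong\Tor^{U\h}(k,k)$.
\end{enumerate}

\subsection{Golod algebras}
When $\Ho_0(A)=k$, put $h_A(t)=\sum_{i\geq1}\dim_k\Ho_i(A)\,t^i$. The following is Golod's bound for DG algebras; see \cite[\S 2, especially Theorem 2.3]{Av86}.

\begin{theorem}\label{golod}
A DG$\Gamma$ algebra $A$ with $\Ho_0(A)=k$ satisfies
\[
P^A_k(t)\preccurlyeq\frac{1}{1-t\,h_A(t)},
\]
and equality holds if and only if $\pi(A)$ is free.
\end{theorem}

When equality holds, $A$ is called a \emph{Golod algebra}.

\begin{definition}[{\cite[\S 1.7]{Av94}}]
A local ring $R$ is \emph{generalized Golod of level $l$} if its $l$-th partial acyclic closure is a Golod algebra, that is, if $\pi^{>l}(R)$ is free.
\end{definition}

\subsection{Fiber products and connected sums}

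\begin{definition}
For local rings $R$ and $S$ with residue field $k$, the \emph{fiber product} $R\times_kS$ is the subring of $R\times S$ consisting of the pairs with equal residues. If $R$ and $S$ are Artinian Gorenstein rings other than fields, with socle generators $\delta_R$ and $\delta_S$, their \emph{connected sum} is
\[
R\#S=(R\times_kS)/\langle(\delta_R,-\delta_S)\rangle .
\]
\end{definition}

The ring $T=R\#S$ is Artinian Gorenstein \cite[Theorem 2.8]{AAM}. The class of $(\delta_R,0)$ is a nonzero element of its socle, so
\begin{equation}\label{bar}
T/\soc(T)\cong R/\soc(R)\times_kS/\soc(S).
\end{equation}

We also quote two computations of the cohomology of the residue field.

\begin{theorem}[Moore {\cite[\S 3]{Mo}}]\label{moore}
The projections of $R\times_kS$ onto its factors identify $\Ext_{R\times_kS}(k,k)$ with the free product of the graded $k$-algebras $\Ext_R(k,k)$ and $\Ext_S(k,k)$.
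\end{theorem}

\begin{theorem}[Levin--Avramov {\cite[Theorem 2]{LA}}]\label{la}
If $R$ is Artinian Gorenstein and $\edim(R)\geq2$, then
\[
P_k^{R/\soc(R)}(t)=\frac{P^R_k(t)}{1-t^2P^R_k(t)} .
\]
\end{theorem}

\section{An acyclic ideal containing $\soc(R)$}\label{sec:ideal}

In this section $(R,\m,k)$ is an Artinian Gorenstein local ring of embedding dimension $n\geq2$, with $\soc(R)=sR$ and $\bar R=R/sR$. Choose generators $x_1,\dots,x_n$ of $\m$, and let $K=R\langle X_1,\dots,X_n\rangle$ be the Koszul algebra, with $\partial X_i=x_i$. Its top homology is $k\omega$, where $\omega=sX_1\cdots X_n$. We first find an ideal of $K$ whose only homology is this class.

\begin{lemma}\label{ideal}
There is a DG ideal $I$ of $K$, containing $s$ and $K_n$, such that $\Ho(I)=k\omega$. It is generated by $s$, $K_n$, $\partial K_n$ and some $R$-multiples of monomials of positive degree.
\end{lemma}

\begin{proof}
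Since $R$ is self-injective, every $R$-linear map $\m\to\m/\m^2\to sR$ is multiplication by an element of $R$. We can thus choose $y_1,\dots,y_n\in R$ with $y_ix_i=s$ and $y_ix_j=0$ for $j\neq i$.

For a proper subset $G$ of $\{1,\dots,n\}$, let $X_G$ be the product of the $X_j$ with $j\in G$, in increasing order. Let $i$ be the \emph{least} index outside $G$, and put $w_G=y_iX_iX_G$. The choice of $y_i$ gives
\[
\partial w_G=sX_G\qquad\text{and}\qquad \m w_G\subseteq sK .
\]
Consider the subcomplex
\[
I=sK+\sum_G Rw_G+K_n+\partial K_n .
\]
If $j\in G\cup\{i\}$, then $X_jw_G=0$. Otherwise $i$ is still the least index outside $G\cup\{j\}$, so $X_jw_G=\pm w_{G\cup\{j\}}$. Also $X_j\,\partial K_n\subseteq K_n$. Hence $I$ is an ideal.

We have $\Ho_n(I)=k\omega$ because $I_n=K_n$. Let $c$ be a cycle of $I$ of degree $d<n$. Modulo $\partial K_n\subseteq\partial I$, we may write $c=sv+\sum_{|G|=d-1}r_Gw_G$ with $v\in K_d$ and $r_G\in R$. Then $0=\partial c=\sum r_GsX_G$, so every $r_G$ lies in $\m$, and $c\in sK_d$. Since $d<n$, the module $sK_d$ is spanned by the boundaries $\partial w_G$ with $|G|=d$. Thus $c\in\partial I$.
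\end{proof}

One variable of degree two is enough to remove the remaining class.

\begin{proposition}\label{split}
The homomorphism of graded Lie algebras $\pi^{>2}(\bar R)\to\pi^{>2}(R)$ has a section.
\end{proposition}

\begin{proof}
As $R$ is not regular, $\Ho_1(K)\neq0$. The product $\Ho_1(K)\times\Ho_{n-1}(K)\to\Ho_n(K)$ is a perfect pairing \cite{AG}, so there are cycles $z\in K_1$ and $z'\in K_{n-1}$ with $zz'=\omega$. Adjoin a divided power variable $Y$ of degree two with $\partial Y=z$, and put
\[
B=K\langle Y\rangle,\qquad J=IB+\sum_{j\geq1}Rz'Y^{(j)} .
\]
Since $\m$ annihilates $\Ho(K)$, we have $\m z'\subseteq\partial K_n\subseteq I$. Moreover $X_iz'\in K_n\subseteq I$, and
\begin{equation}\label{conn}
\partial\bigl(z'Y^{(j)}\bigr)=\omega Y^{(j-1)}\in IB\qquad(j\geq1).
\end{equation}
Thus $J$ is a DG ideal of $B$, and $J/IB$ is a $k$-vector space with zero differential, spanned by the elements $z'Y^{(j)}$ with $j\geq1$.

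\smallskip
\emph{The ideal $J$ is acyclic.}
Filter $IB=\bigoplus_{j\geq0}IY^{(j)}$ by the exponent of $Y$. The successive quotients are shifts of $I$, so by Lemma \ref{ideal} the cycles $\omega Y^{(j)}$ with $j\geq0$ give a basis of $\Ho(IB)$. By \eqref{conn}, the connecting map $J/IB\to\Ho(IB)$ carries the spanning family above bijectively onto this basis. It is therefore an isomorphism, and $\Ho(J)=0$.

\smallskip
\emph{The ideal $J$ is closed under divided powers.}
By the rules for divided powers of sums and products, it suffices to show that $g^{(r)}=0$ for $r\geq2$ and for each of the listed generators $g$ of even positive degree. If $g=w_G$, this holds because $g$ is a product of two elements of odd degree. The other generators have the form $uY^{(j)}$, with $j\geq0$ and $u\in K_d$ for an even $d\geq n-1$. For these, $g^{(r)}=u^{(r)}(Y^{(j)})^r=0$, because $u^{(r)}\in K_{rd}$ and $rd\geq d+2>n$.

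\smallskip
Hence $B\to B/J$ is a quasi-isomorphism of DG$\Gamma$ algebras. Since $s\in J$, it fits into a commutative square
\[
\begin{CD}
R @>>> B\\
@VVV @VV{\simeq}V\\
\bar R @>>> B/J .
\end{CD}
\]
The class of $z$ is part of a basis of $\Ho_1(K)$, so $B$ extends to an acyclic closure of $R$. By Lemma \ref{high}, the composite $\pi^{>2}(B/J)\to\pi^{>2}(B)\to\pi^{>2}(R)$ is an isomorphism. The square shows that it factors through $\pi^{>2}(\bar R)\to\pi^{>2}(R)$, which gives the section.
\end{proof}

\section{Main results}\label{sec:main}

The three theorems of this section are \cite[Theorems 4.2--4.4]{GS}.

\begin{theorem}\label{fiber}
Let $l\geq1$. A fiber product $R_1\times_kR_2$ of local rings is generalized Golod of level $l$ if and only if $R_1$ and $R_2$ are.
\end{theorem}

\begin{proof}
Put $\g=\pi(R_1\times_kR_2)$ and $\g_i=\pi(R_i)$, with enveloping algebras $U$ and $U_i$. By Theorem \ref{moore}, $U$ has a basis of alternating words in bases of the augmentation ideals $U_1^+$ and $U_2^+$. In particular, $\g_i$ is a subalgebra of $\g$. Sorting the words by their last letter gives
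\[
U^+\cong(U\otimes_{U_1}U_1^+)\oplus(U\otimes_{U_2}U_2^+).
\]
Apply $\Tor^U_1(M,-)$ for a graded right $U$-module $M$. Since $U$ is free over $U_i$, we obtain
\[
\Tor_2^U(M,k)\cong\Tor_2^{U_1}(M,k)\oplus\Tor_2^{U_2}(M,k).
\]
Take $M=U(\g/\g^{>l})$ and use (L3). The left side is $\Tor_2^{U\g^{>l}}(k,k)$. As $\g_i/\g_i^{>l}$ is a subalgebra of $\g/\g^{>l}$, the $U_i$-module $M$ is a nonempty direct sum of shifts of $U(\g_i/\g_i^{>l})$. So the $i$-th term on the right is a nonempty direct sum of shifts of $\Tor_2^{U\g_i^{>l}}(k,k)$. The theorem now follows from (L1).
\end{proof}

\begin{theorem}\label{socle}
Let $l\geq2$. An Artinian Gorenstein local ring $R$, not a field, is generalized Golod of level $l$ if and only if $\bar R=R/\soc(R)$ is.
\end{theorem}

\begin{proof}
If $\edim(R)=1$, both rings are quotients of a discrete valuation ring, and $\pi^{>2}$ vanishes for both. Assume $\edim(R)\geq2$, and write $\soc(R)=sR$.

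By Proposition \ref{split}, $\pi^{>l}(R)$ is isomorphic to a subalgebra of $\pi^{>l}(\bar R)$. If the latter is free, then so is the former, by (L2).

Conversely, suppose that the $l$-th partial acyclic closure $A=R\langle X\rangle$ is a Golod algebra. Let $a=a(t)$ be the Hilbert series of $k\langle X\rangle$, so that
\[
P^R_k=a\,P^A_k=\frac{a}{1-th_A}.
\]
Put $\bar A=A/sA=\bar R\langle X\rangle$. Then $\Ho_0(\bar A)=k$ and $sA\cong k\langle X\rangle$, so the exact sequences $\Ho_i(A)\to\Ho_i(\bar A)\to\Ho_{i-1}(sA)$ give $h_{\bar A}\preccurlyeq h_A+ta$. The acyclic closure $F$ of $\bar A$ is a free resolution of $k$ over $\bar R$, and its ranks have generating series $a\,P^{\bar A}_k$. Using Theorem \ref{golod} in the second step and Theorem \ref{la} in the last, we get
\[
P^{\bar R}_k\preccurlyeq a\,P^{\bar A}_k
\preccurlyeq\frac{a}{1-th_{\bar A}}
\preccurlyeq\frac{a}{1-th_A-t^2a}
=\frac{P^R_k}{1-t^2P^R_k}=P^{\bar R}_k .
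\]
Equality therefore holds throughout. The first equality says that $F$ is minimal, so $\pi^{>l}(\bar R)\cong\pi^{>l}(\bar A)$ by Lemma \ref{high}. The second says that $\pi(\bar A)$ is free. By (L2), $\pi^{>l}(\bar R)$ is free.
\end{proof}

\begin{theorem}\label{sum}
Let $l\geq2$. A connected sum $T=R\#S$ of Artinian Gorenstein local rings is generalized Golod of level $l$ if and only if $R$ and $S$ are.
\end{theorem}

\begin{proof}
Theorem \ref{socle} allows us to replace each of $R$, $S$ and $T$ by its quotient modulo the socle. By \eqref{bar}, the assertion is then a case of Theorem \ref{fiber}.
\end{proof}

\section{Applications and Further Remarks}\label{sec:rem}

By (L2), a generalized Golod ring of level $l$ is also generalized Golod of every higher level. Theorem \ref{sum} and \cite{Av94} therefore show that a connected sum of finitely many Artinian Gorenstein generalized Golod rings is good, whatever their levels. The applications to rings of small multiplicity in \cite[\S 5]{GS} use Sections 3 and 4 of that paper only through Theorem \ref{sum}, so the present proof serves for them as well.

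\begin{example}
Theorem \ref{sum} fails for $l=1$. The hypersurfaces $k[x]/(x^3)$ and $k[y]/(y^3)$ are generalized Golod of level $1$. Their connected sum $T=k[x,y]/(xy,\,x^2-y^2)$ is a complete intersection of codimension two. Hence $\pi^{>1}(T)$ is two-dimensional and concentrated in degree two, and it is not free.

The ring $T/\soc(T)=k[x,y]/(x,y)^2$ is Golod, so by (L2) the map $\pi^{>1}(T/\soc(T))\to\pi^{>1}(T)$ has no Lie algebra section. Thus the range of degrees in Proposition \ref{split} is also sharp.
\end{example}

\end{document}
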